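\documentclass[12pt, a4paper]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\OO}{\mathfrak{M}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cond}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\norm}{N}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
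\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Normal CM-fields with class group of small rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the non-abelian normal CM-fields with cyclic class group have bounded degree, and that they are finite in number apart from one exceptional type of Galois group. More generally, if the Galois group has an odd irreducible character of degree greater than $r$, then every subgroup of the relative class group with $r$ generators has an index that is almost exponential in the degree. For all normal CM-fields of large degree, the rank of the class group is at least the cube root of the largest character degree of the Galois group. The results are unconditional and effective.
\end{abstract}

\maketitle

\section{Introduction}

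Let $L$ be a \textit{CM-field} of degree $d$, that is, a totally imaginary quadratic extension of a totally real field $L^+$. The norm map $\Cl_L \to \Cl_{L^+}$ is surjective. Its kernel $\Cl_L^-$ is the \textit{relative class group}, and the order of $\Cl_L^-$ is the \textit{relative class number} $h_L^-$. The class number one problem rests on the fact that the class group of a normal CM-field is only rarely trivial. There are three basic measures of how far a finite abelian group is from being trivial: its order, its exponent and its rank. Each of them leads to a finiteness problem.

The order has been studied most. Building on work of Stark~\cite{Stark1974}, Odlyzko~\cite{Odlyzko1975} proved in 1975 that a given integer is the class number of only finitely many normal CM-fields. For $h_L^- = 1$, Hoffstein~\cite{Hoffstein1979} obtained the bound $d \leq 434$. Lee--Kwon~\cite{Lee2006} lowered it to $216$, and to $96$ under the Generalized Riemann Hypothesis (GRH). Under GRH, Hofmann--Sircana~\cite{Hofmann2020} completed the list of these fields, which has $368$ entries. For the exponent, finiteness was proved under GRH by Louboutin--Okazaki~\cite{Louboutin2003} in each fixed degree and by Amoroso--Dvornicich~\cite{Amoroso2003} for all degrees together. In 2026, Cureton--Thorner~\cite{Cureton2026} and Liu~\cite{Liu2026a} announced a zero-free half-plane for all Dedekind zeta functions, and Liu~\cite{Liu2026b} announced the Riemann hypothesis for the zeta functions of totally real fields and CM-fields. These preprints are not used below.

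The rank, by which we mean the least number $\rk M$ of generators of a group $M$, behaves differently. A group of rank one can have any order and any exponent, so none of the results above applies. In fact, infinitely many imaginary quadratic fields are expected to have cyclic class group. Here we show that for non-abelian fields there is nevertheless a finiteness theorem, and that it is governed by the character degrees of the Galois group.

Complex conjugation $c$ is central in $\Aut(L)$. Let $G \subseteq \Aut(L)$ be a subgroup containing $c$; the main case is that of a normal field with its Galois group. An irreducible character $\chi$ of $G$ is \textit{odd} if $\chi(c) = -\chi(1)$. We write $L_\chi$ for the fixed field of its kernel and $\rho(L_\chi)$ for the root discriminant of this field. For a finite abelian group $M$, let $I_r(M)$ be the least index of a subgroup with $r$ generators. Thus $I_0(\Cl_L^-) = h_L^-$, and $I_r(M) = 1$ means that $\rk M \leq r$.

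\begin{theorem}\label{thm:fixed}
For each $r \geq 1$ there is an effectively computable $K_r > 0$ with the following property. Let $L$ be a CM-field of degree $d$, and let $G \subseteq \Aut(L)$ be a subgroup of order $n$ containing $c$. If $\chi$ is an odd irreducible character of $G$ with $\chi(1) > r$, then
\[
\log I_r(\Cl_L^-) \geq \frac{1}{K_r}\Big(\frac{\varphi(n)}{n}\Big)^2 d \log \rho(L_\chi) - K_r .
\]
In particular, if $\rk \Cl_L^- \leq r$, then $d$ is bounded in terms of $r$, and $L_\chi$ belongs to a finite set that depends only on $r$.
\end{theorem}

For a faithful character $\chi$ this gives $I_r(\Cl_L^-) \gg_r \lvert \disc(L)\rvert^{a/(\log\log d)^2}$ with $a = a(r) > 0$. The case $r = 1$ extends the boundedness of the degree from class number one to all cyclic class groups, and hence to all squarefree relative class numbers.

\begin{corollary}\label{cor:cyclic}
The non-abelian normal CM-fields with cyclic relative class group have bounded degree. All but finitely many of them have a Galois group $G$ with $\lvert G'\rvert = 2$ and $c \notin G'$, and the fields of this type are quadratic extensions of finitely many fields.
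\end{corollary}

The second theorem lets $r$ grow with the degree. Recall that the squares of the degrees of the odd irreducible characters add up to $n/2$, so that these degrees are less than $\sqrt d$.

\begin{theorem}\label{thm:uniform}
For each $\delta > 0$ there is an effectively computable $d_0$ with the following property. Let $L$, $d$, $G$, $n$ be as in Theorem~\ref{thm:fixed} with $d \geq d_0$, and let $r$ be an integer with $1 \leq r \leq \sqrt d/(\log d)^2$. If
\[
\sum_{\psi \text{ odd},\ \psi(1) > r} \psi(1)^2 \geq \delta \cdot \frac n2,
\]
then $\log I_r(\Cl_L^-) \geq \sqrt d/\log d$. In particular, $\rk \Cl_L^- > r$.
\end{theorem}

\begin{corollary}\label{cor:rank}
Let $L$ be a non-abelian normal CM-field of degree $d$ with Galois group $G$. Let $b$ be the largest degree of an irreducible character of $G$, and let $t$ be the number of conjugacy classes of $G$. If $d$ exceeds an effectively computable absolute constant, then
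\[
\rk \Cl_L^- \geq b^{1/3} \qquad\text{and}\qquad \rk \Cl_L^- \geq \Big\lfloor \min\Big\{ \sqrt{\frac{d}{4t}},\ \frac{\sqrt d}{(\log d)^2} \Big\} \Big\rfloor .
\]
Consequently, the Galois group of any normal CM-field with $\rk \Cl_L^- \leq r$ has an abelian subgroup whose index is bounded in terms of $r$.
\end{corollary}

For instance, the rank is at least $d^{1/2 - o(1)}$ for the groups $\mathrm C_2 \times \mathfrak S_j$ and $\mathrm C_2 \wr \mathfrak S_j$. Since $\Cl_L^- \subseteq \Cl_L$, all lower bounds hold for the full class group as well. As far as we know, these statements are new even under GRH.

It is classical that the Galois action restricts the structure of the class group; see Cornell--Rosen~\cite{Cornell1981} and Lemmermeyer~\cite{Lemmermeyer2003}. If $\chi$ occurs in the $\ell$-part of $\Cl_L$ for a prime $\ell \nmid n$, then $\rk \Cl_L \geq \chi(1)$. The difficulty is that no such prime need exist. One would like to detect $\chi$ by class number relations, as in~\cite{Brauer1951, Boltje1997, Biasse2022}. However, these relations involve correction factors at the primes dividing $n$, and the general bounds for them are at least exponential in $d$. For fields of bounded root discriminant this is as large as the class number itself.

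Our proof compares two estimates for an average $\Lambda(x)$ of logarithms of Artin $L$-values, taken over odd characters of degree greater than $r$. For the upper bound, we observe that each correction factor is controlled by a subquotient of $\Cl_L^-$ of exponent at most $d$. Such a group has order at most $d^r I_r(\Cl_L^-)$. Up to errors of this size, the class group can be treated as a module over a maximal order of $\Q[G]$. For the lower bound, we extend the method of Stark and Odlyzko from the regular character to averages $x$ of bounded square norm. Such an $x$ is small outside a normal subgroup of bounded order, and we apply Odlyzko's inequality to the fixed field of that subgroup. As in~\cite{Stark1974} (see also~\cite{Cho2025}), Artin's conjecture is avoided by working with Dedekind zeta functions.

It remains to choose $x$. For Theorem~\ref{thm:fixed} we use the Amitsur--Levitzki identity. The use of polynomial identities to detect character degrees is familiar from the work of Isaacs--Passman~\cite{Isaacs1965}, and short elements of $\Z[G]$ acting on class groups appear in~\cite{Amoroso2003}, where they are studied by means of heights.

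\subsection*{Outline}
Section~\ref{sec:prelim} collects the tools. The upper and the lower bound for $\Lambda(x)$ are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. We deduce Theorem~\ref{thm:fixed} and Corollary~\ref{cor:cyclic} in Section~\ref{sec:fixed}, and Theorem~\ref{thm:uniform} and Corollary~\ref{cor:rank} in Section~\ref{sec:uniform}. Section~\ref{sec:note} describes what remains open.

\subsection*{Notation}
Throughout, $L$ is a CM-field of degree $d$, and $G \subseteq \Aut(L)$ is a subgroup of order $n$ containing $c$, with derived subgroup $G'$. We put
\[
k = L^G, \qquad m = [k:\Q] = d/n, \qquad D = \lvert\disc(L)\rvert, \qquad \lambda = n/\varphi(n).
\]
Then $\lambda \ll \log\log(3d)$. By Minkowski's bound every CM-field has root discriminant at least $\pi/2$, so $d \ll \log D$. The letter $C$ always denotes a cyclic subgroup of $G$. Class groups are written additively. For a module $M$ we write $M[t]$ for the $t$-torsion and $M_H$ for the coinvariants under a group $H$. Implied constants are effectively computable, and they are absolute unless stated otherwise.

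\section{Preliminaries}\label{sec:prelim}

\subsection{Finite abelian groups}
If $M \cong \bigoplus_i \Z/a_i\Z$ with $a_{i+1} \mid a_i$, then $I_r(M) = \prod_{i > r} a_i$.

\begin{lemma}\label{lem:abelian}
Let $M$ be a finite abelian group.
\begin{enumerate}
\item Every subquotient $M'$ of $M$ satisfies $I_r(M') \leq I_r(M)$. If $M'$ is killed by $t$, then $\lvert M'\rvert \leq t^r I_r(M)$.
\item Suppose that for all primes $\ell$ and all $j \geq 0$, the $\F_\ell$-dimension of $\ell^jM/\ell^{j+1}M$ is zero or greater than $r$. Then $\lvert M\rvert \leq I_r(M)^{r+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subgroups and quotients of an abelian group with $r$ generators have $r$ generators, which gives (1). In (2), a layer of dimension $t > r$ contributes $\ell^t$ to $\lvert M\rvert$ and $\ell^{t-r}$ to $I_r(M)$, and $t \leq (r+1)(t-r)$.
\end{proof}

\subsection{Class functions}
We call a class function $f$ on $G$ \textit{rational} if it has values in $\Q$ and $f(g)$ depends only on the group $C = \langle g\rangle$. We then write $f(C)$ for $f(g)$. The multiplicities $\langle f, \psi\rangle$ of a rational class function are rational, and they agree for Galois conjugate characters $\psi$. We put
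\[
A(f) = \sum_{g \in G} \lvert f(g)\rvert, \qquad B(f) = \sum_{g \in G} f(g)^2 ,
\]
so that $A(f) \leq \sqrt{nB(f)}$. For a subgroup $H$, let $\pi_H$ be the permutation character of $G/H$:
\[
\pi_H(g) = \frac{1}{\lvert H\rvert}\,\#\{h \in G : hgh^{-1} \in H\}.
\]
We use the explicit form of Artin's induction theorem due to Brauer~\cite{Brauer1951}.

\begin{lemma}\label{lem:artin}
Every rational class function can be written as $f = \sum_C a_C \pi_C$ with $a_C \in \Q$ and $\sum_C \lvert a_C\rvert \leq \lambda^2 A(f)/n$.
\end{lemma}

\begin{proof}
Put $a_C = \frac{\lvert C\rvert}{n} \sum_{C' \supseteq C} \mu([C':C]) f(C')$, where $C'$ is cyclic. Then
\[
\sum_C a_C\pi_C(g) = \frac 1n \sum_{h \in G} \sum_{C'} f(C') \sum_{\langle hgh^{-1}\rangle \subseteq C \subseteq C'} \mu([C':C]) = f(g).
\]
Moreover, $\sum_C\lvert a_C\rvert \leq \frac 1n \sum_{C'} \lvert f(C')\rvert \cdot \lvert C'\rvert \prod_{p \mid n}(1 + 1/p)$. The product is at most $\lambda$, and $C'$ has at least $\lvert C'\rvert/\lambda$ generators.
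\end{proof}

\begin{definition}
Let $r \geq 1$. A rational class function $x$ is \textit{$r$-admissible} if
\[
x = \sum_\psi p_\psi \frac{\psi}{\psi(1)} \qquad\text{with } p_\psi \geq 0,\quad \sum_\psi p_\psi = 1,
\]
where $\psi$ runs through the odd irreducible characters of degree greater than $r$.
\end{definition}

Such an $x$ satisfies $\lvert x\rvert \leq 1$, $x(1) = 1$ and $x(c) = -1$, and it is orthogonal to all linear characters. The set $\ker x = \{g : x(g) = 1\}$ is the intersection of the kernels of the $\psi$ with $p_\psi > 0$. It is therefore a normal subgroup, and its order is at most $B(x)$.

\subsection{Conductors and $L$-values}
For each prime $\p$ of $k$ fix a prime of $L$ above it, with ramification groups $G_{\p,0} \supseteq G_{\p,1} \supseteq \dotsb$ and a Frobenius element $\phi_\p$. For a real class function $f$, let $f(\p^j)$ be the mean of $f$ on the coset $\phi_\p^jG_{\p,0}$. For real $s > 1$ put
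\begin{align*}
\LL(s,f) &= \sum_{\p}\sum_{j \geq 1} \frac{f(\p^j)}{j \norm\p^{js}}, \\
\cond(f) &= f(1)\log\lvert\disc(k)\rvert + \sum_\p \frac{\log\norm\p}{\lvert G_{\p,0}\rvert} \sum_{i \geq 0}\sum_{g \in G_{\p,i}} \big(f(1) - f(g)\big).
\end{align*}
These are the logarithms of the Artin $L$-function and of the absolute Artin conductor. They are linear in $f$ and invariant under inflation, and they satisfy (see~\cite[Chapter~VII]{Neukirch1999})
\[
\LL(s,\pi_H) = \log\zeta_{L^H}(s), \qquad \cond(\pi_H) = \log\lvert\disc(L^H)\rvert .
\]
If $f$ is rational and orthogonal to the trivial character, then $\sum_C a_C = 0$ in Lemma~\ref{lem:artin}. Hence $\LL(s,f)$ has a limit $\LL(1,f)$ as $s \to 1$, and we define
\[
\Lambda(f) = \tfrac12\cond(f) - m f(1)\log 2\pi + \LL(1,f).
\]

Suppose that $c \notin C$. Then $F = L^C$ is a CM-field, and the analytic class number formula (see~\cite[Chapter~4]{Washington1997}) states that
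\[
\Lambda(\pi_C - \pi_{C\langle c\rangle}) = \log h_F^- - \log(Q_Fw_F).
\]
Here $Q_F \leq 2$ is the Hasse unit index and $w_F \leq 2d^2$ is the number of roots of unity. The projection of $\pi_C$ to the span of the odd characters is $\pi_C - \pi_{C\langle c\rangle}$ if $c \notin C$, and it is zero otherwise. So for an $r$-admissible function $x = \sum_C a_C\pi_C$ we obtain
\begin{equation}\label{eq:cnf}
\Lambda(x) = \sum_{C \not\ni c} a_C \log h^-_{L^C} + O\Big(\log d \cdot \sum_C\lvert a_C\rvert\Big).
\end{equation}

We need two classical analytic results.

\begin{theorem}[{Stark \cite[Lemma~3, Theorem~3]{Stark1974}}]\label{thm:stark}
The function $\zeta_L$ has at most one zero in the region $\re s \geq 1 - 1/(4\log D)$, $\lvert\im s\rvert \leq 1/(4\log D)$. If such a zero $\beta$ exists, it is real and simple. In that case there is a linear character $\omega$ of $G$ with $\omega^2 = 1$ such that $\zeta_{L^H}(\beta) = 0$ if and only if $H \subseteq \ker\omega$.
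\end{theorem}

For a number field $F$ and $Y \geq 3$ put
\[
S_F(Y) = \sum_{\norm\q^j \leq Y} \frac{1}{j\norm\q^j}, \qquad P(Y) = \sum_{q \leq Y} \frac1q = \log\log Y + O(1),
\]
where $\q$ runs through the primes of $F$ and $q$ through the prime powers. Each $q$ equals $\norm\q^j$ for at most $[F:\Q]$ pairs $(\q,j)$. In particular, $S_F(Y) \leq [F:\Q]\,P(Y)$.

\begin{lemma}[Odlyzko, Poitou]\label{lem:odlyzko}
For each $Y \geq 3$ there is an effectively computable $t_0$ such that every totally real field $F$ of degree $t \geq t_0$ satisfies
\[
\tfrac12\log\rho(F) \geq \log 2\pi + \frac18 + \frac{S_F(Y)}{t}.
\]
\end{lemma}

\begin{proof}
Let $v > 0$. The unconditional inequality of~\cite{Poitou1977}, with the test function $e^{-v\lvert u\rvert}/\cosh(u/2)$, reads
\begin{multline*}
\log\rho(F) \geq \gamma + 1 + \log 4\pi - \int_0^\infty (1 - e^{-vu})\Big(\frac{1}{\sinh u} + \frac{1}{2\cosh^2(u/2)}\Big)du \\
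- \frac{4}{vt} + \frac4t\sum_{\q,j} \frac{\log\norm\q}{1 + \norm\q^j}\norm\q^{-jv},
\end{multline*}
where $\gamma$ is Euler's constant. The integral is $O(v)$. We have $2\log\norm\q/(1 + \norm\q^j) \geq 1/(j\norm\q^j)$ whenever $\norm\q^j \geq 3$. For $\norm\q^j = 2$ the two sides differ by $\frac12 - \frac23\log2 < 0.04$, and there are at most $t$ such terms. Keeping only the terms with $\norm\q^j \leq Y$, we get
\[
\tfrac12\log\rho(F) - \log2\pi - \frac{S_F(Y)}{t} \geq \frac{\gamma + 1 - \log\pi}{2} - 0.04 - (1 - Y^{-v})P(Y) - O(v) - \frac{2}{vt}.
\]
Since $(\gamma + 1 - \log\pi)/2 > 0.21$, it suffices to take first $v$ small and then $t$ large.
\end{proof}

\section{An upper bound from the class group}\label{sec:upper}

In this section we fix $r \geq 1$ and put
\[
I = I_r(\Cl_L^-), \qquad Z = d^rI, \qquad M = (1-c)\Cl_L \subseteq \Cl_L^- .
\]
Note that $Z \geq d$. We will use the following consequence of Lemma~\ref{lem:abelian} repeatedly.
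\begin{equation}\label{eq:small}
\text{A subquotient of $\Cl_L^-$ that is killed by a positive integer $t \leq d$ has order at most $Z$.}
\end{equation}
The first step expresses the relative class numbers of subfields in terms of $M$.

\begin{lemma}\label{lem:subfields}
If $c \notin C$, then $\log h^-_{L^C} = \log\lvert M_C\rvert + O(\log Z)$.
\end{lemma}

\begin{proof}
The extension map $\Cl_{L^+} \to \Cl_L$ has a kernel of order at most $2$ (\cite[Theorem~10.3]{Washington1997}). Its composite with the norm is multiplication by $2$, so it sends $\Cl_{L^+}[2]$ into $\Cl_L^-[2]$. Hence
\[
\lvert\Cl_L[2]\rvert \leq \lvert\Cl_L^-[2]\rvert\cdot\lvert\Cl_{L^+}[2]\rvert \leq 2Z^2 .
\]
Let $F = L^C$. By class field theory, the cokernel of the norm $\Cl_L \to \Cl_F$ has order at most $[L:F] \leq d$. It follows that $\lvert\Cl_F/2\Cl_F\rvert \leq 2dZ^2$. For $a \in \Cl_F^-$ we have $(1+c)a = 0$, and so $2a = (1-c)a$. Thus $\Cl_F^-/(1-c)\Cl_F$ is a subquotient of $\Cl_F$ killed by $2$, and its order is at most $2dZ^2$.

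The norm commutes with $c$ and induces a map $M_C \to (1-c)\Cl_F$. Its cokernel is a quotient of the cokernel of $\Cl_L \to \Cl_F$, and so has order at most $d$. An element of its kernel is killed by $\sum_{g \in C}g$, which acts on $M_C$ as $\lvert C\rvert$. By~\eqref{eq:small} the kernel has order at most $Z$. These three estimates prove the lemma.
\end{proof}

Next we fix a maximal order $\OO$ of $\Q[G]$ containing $\Z[G]$. For a primitive central idempotent $e$ of $\Q[G]$, let $\psi_e$ be one of the Galois conjugate irreducible characters belonging to $e$. We use the following facts from~\cite[\S\S10, 11, 14, 17, 18, 41]{Reiner1975}.
\begin{enumerate}
\item[(a)] We have $n\OO \subseteq \Z[G]$, and $\OO$ contains every $e$.
\item[(b)] For each prime $\ell$, two lattices over $\OO \otimes \Z_\ell$ are isomorphic if they span isomorphic $\Q_\ell[G]$-modules.
\item[(c)] The ring $e\OO \otimes \Z_\ell$ is a product of matrix rings $\mathrm M_a(\Delta)$. Here $\Delta$ is the maximal order of a division algebra of index $\psi_e(1)/a$ over a finite extension of $\Q_\ell$, and the residue field of $\Delta$ has degree at least $\psi_e(1)/a$ over $\F_\ell$.
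\end{enumerate}
By (c), every non-zero $e\OO$-module killed by $\ell$ has $\F_\ell$-dimension at least $\psi_e(1)$.

\begin{lemma}\label{lem:order}
There is a finite left $\OO$-module $X$, which as a $G$-module is a subquotient of $M$, such that $\log\lvert X_C\rvert = \log\lvert M_C\rvert + O(\log Z)$ for all $C$.
\end{lemma}

\begin{proof}
Let $W = \OO \otimes_{\Z[G]} M$, and let $\iota\colon M \to W$ be the natural map. By (a) there is a map $W \to M$ with $a \otimes y \mapsto (na)y$. Both of its composites with $\iota$ are multiplication by $n$. Hence $\ker\iota$ is killed by $n$, and the $\OO$-module $X = nW$ satisfies $n\iota(M) \subseteq X \subseteq \iota(M)$. By~\eqref{eq:small}, the groups $\ker\iota$ and $\iota(M)/X$ have order at most $Z$.

Consequently $\lvert M_C\rvert$ and $\lvert\iota(M)_C\rvert$ differ by a factor of at most $Z$. The same holds for the orders of the groups of $C$-invariants of $\iota(M)$ and $X$. Since $C$ is cyclic, the invariants and the coinvariants of a finite module have the same order.
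\end{proof}

\begin{proposition}\label{prop:upper}
Every $r$-admissible function $x$ satisfies
\[
n\Lambda(x) \leq O\Big(\lambda^2 \min\big\{rA(x), \sqrt{nB(x)}\big\}\log Z\Big).
\]
\end{proposition}

\begin{proof}
For a finite-dimensional right $\Q[G]$-module $V$ put $\nu(V) = \log\lvert \mathcal P \otimes_\OO X\rvert$, where $\mathcal P$ is a full $\OO$-lattice in $V$. By (b) this does not depend on $\mathcal P$. It is additive in $V$, so it defines a $\Q$-linear map $\nu$ on the space of rational class functions. We compute $\nu(x)$ in two ways.

Let $e_C = \lvert C\rvert^{-1}\sum_{g \in C}g$. The module $e_C\Q[G]$ has character $\pi_C$ and contains the full lattice $e_C\OO$. The map
\[
X_C \to e_C\OO \otimes_\OO X, \qquad y \mapsto e_C \otimes y,
\]
is surjective. Its composite with the map $a \otimes y \mapsto (\lvert C\rvert a)y$ to $X$ is given by $\sum_{g \in C}g$, so its kernel is killed by $\lvert C\rvert$. By~\eqref{eq:small} and Lemma~\ref{lem:order} we get
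\[
\nu(\pi_C) = \log\lvert M_C\rvert + O(\log Z).
\]
If $c \in C$, then $M_C$ is killed by $2$, because $c$ acts on $M$ as $-1$. In this case $\nu(\pi_C) = O(\log Z)$. If $c \notin C$, then Lemma~\ref{lem:subfields} applies. Writing $x = \sum_C a_C\pi_C$ as in Lemma~\ref{lem:artin} and using~\eqref{eq:cnf}, we find
\begin{equation}\label{eq:compare}
n\Lambda(x) = n\nu(x) + O\big(\lambda^2A(x)\log Z\big).
\end{equation}

On the other hand, the character of $e\Q[G]$ is $\psi_e(1)$ times the sum of the Galois conjugates of $\psi_e$. We also have $\nu(e\Q[G]) = \log\lvert eX\rvert$. Therefore
\[
\nu(x) = \sum_{e \colon \psi_e(1) > r} \frac{\langle x,\psi_e\rangle}{\psi_e(1)}\log\lvert eX\rvert .
\]
By (c), the direct sum of the modules $eX$ with $\psi_e(1) > r$ satisfies the hypothesis of Lemma~\ref{lem:abelian}(2). Its order is thus at most $I^{r+1}$. Since $0 \leq \langle x,\psi\rangle \leq \min\{\psi(1)A(x)/n, \sqrt{B(x)/n}\}$, we conclude that
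\[
n\nu(x) \leq \min\big\{(r+1)A(x), \sqrt{nB(x)}\big\}\log I .
\]
The claim now follows from~\eqref{eq:compare} and $A(x) \leq \sqrt{nB(x)}$.
\end{proof}

\section{A lower bound for $L$-values}\label{sec:lower}

In this section $x$ is a $1$-admissible function. We treat the conductor and the $L$-value separately. For a normal subgroup $N$ of $G$, let $\one_N = \pi_N/[G:N]$ be its indicator function.

\subsection{The conductor}

\begin{lemma}\label{lem:conductor}
Let $N$ be a normal subgroup and $0 < \kappa \leq 1$. If $x(g) \leq 1 - \kappa$ for all $g \notin N$, then $\cond(x) \geq \kappa m\log\rho(L^N)$.
\end{lemma}

\begin{proof}
We have $1 - x \geq \kappa(1 - \one_N)$ on $G$. Comparing term by term in the definition of $\cond$ gives $\cond(x) \geq \kappa\,\cond(\one_N) = \kappa m\log\rho(L^N)$.
\end{proof}

\subsection{Moving away from $s = 1$}
Let $E$ be a subfield of $L$. For $1 < s \leq 2$, the Hadamard factorization gives (see~\cite[Lemma~1]{Stark1974})
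\begin{equation}\label{eq:hadamard}
\frac{\zeta_E'}{\zeta_E}(s) = \sum_z \re\frac{1}{s-z} - \frac{1}{s-1} + O\Big(\frac{\log D}{[L:E]}\Big),
\end{equation}
where $z$ runs through the non-trivial zeros of $\zeta_E$. Here we have used $\log\lvert\disc(E)\rvert \leq (\log D)/[L:E]$ and $d \ll \log D$. The left side of~\eqref{eq:hadamard} is negative, and each term of the sum is positive.

\begin{lemma}\label{lem:shift}
For $0 < \eps \leq 1$ we have $\lvert\LL(1,x) - \LL(1+\eps,x)\rvert \ll \eps\lambda^2A(x)\,m\log\rho(L)$.
\end{lemma}

\begin{proof}
Let $E = L^C$ and $s_0 = 1 + 1/\log D$. For $s_0 \leq s \leq 2$, the sum in~\eqref{eq:hadamard} is $O(\log D)$ because of the signs just mentioned.

Now let $1 < s < s_0$. The quotient $\zeta_L/\zeta_E$ is a product of entire Hecke $L$-functions. By Theorem~\ref{thm:stark}, every zero $z \neq \beta$ of $\zeta_E$ therefore satisfies $\lvert s - z\rvert \geq \lvert 1 - z\rvert \geq 1/(4\log D)$. Hence $\lvert s_0 - z\rvert \leq 5\lvert s - z\rvert$ and
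\[
\re\frac{1}{s-z} \leq 25\re\frac{1}{s_0-z}.
\]
If $\beta$ exists, then the order of $\zeta_E$ at $\beta$ is $\langle\pi_C,\omega\rangle$. So for all $1 < s \leq 2$ we have
\[
\frac{\zeta_E'}{\zeta_E}(s) = \frac{\langle\pi_C,\omega\rangle}{s-\beta} - \frac{\langle\pi_C,1\rangle}{s-1} + O(\log D),
\]
where the first term is omitted if $\beta$ does not exist.

We multiply by the coefficients $a_C$ of $x$ from Lemma~\ref{lem:artin} and sum over $C$. The polar terms cancel, since $x$ is orthogonal to the linear characters. Thus the derivative of $\LL(s,x)$ is $O(\lambda^2A(x)n^{-1}\log D)$, and $n^{-1}\log D = m\log\rho(L)$.
\end{proof}

\subsection{Large primes}
The number $A(x)$ can be of size $\sqrt n$, so Lemma~\ref{lem:shift} requires a very small $\eps$. The next lemma shows that this does no harm when $B(x)$ is bounded.

\begin{lemma}\label{lem:tail}
For $0 < \eps \leq 1$ and $Y \geq 3$ we have
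\[
\sum_{\norm\p^j > Y}\frac{\lvert x(\p^j)\rvert}{j\norm\p^{j(1+\eps)}} \ll m\left(\frac{B(x)}{\log Y}\Big(\log\rho(L) + \frac{\lambda}{d\eps}\Big)\right)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $y = x^2$ and $b_C = y(C)\lvert C\rvert/n \geq 0$. For $g \in G$ we have
\[
\sum_Cb_C\pi_C(g) = \frac1n\sum_{h \in G}\ \sum_{C \ni hgh^{-1}}y(C) \geq y(g).
\]
Furthermore $\sum_Cb_C \leq \lambda B(x)/n$ and $\sum_Cb_C/\lvert C\rvert \leq B(x)/n$. By Cauchy--Schwarz, $x(\p^j)^2 \leq y(\p^j)$. Using~\eqref{eq:hadamard} we obtain
\[
\sum_{\p,j}\frac{x(\p^j)^2\log\norm\p}{\norm\p^{j(1+\eps)}} \leq -\sum_Cb_C\frac{\zeta_{L^C}'}{\zeta_{L^C}}(1+\eps) \ll \frac{B(x)}{n}\Big(\frac\lambda\eps + \log D\Big) = mB(x)\Big(\frac{\lambda}{d\eps} + \log\rho(L)\Big).
\]
We also have, with $q$ running through the prime powers,
\[
\sum_{\norm\p^j > Y}\frac{1}{j^2\norm\p^{j}\log\norm\p} \leq m\sum_{q > Y}\frac{1}{q\log q} \ll \frac{m}{\log Y}.
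\]
A second application of Cauchy--Schwarz finishes the proof.
\end{proof}

\subsection{Small primes}
We will need a quantitative form of Dicman's lemma.

\begin{lemma}\label{lem:dicman}
Suppose that $B(x) \leq B_0$, and let $\eta \in (0,1)$. Then there is a normal subgroup $N \ni c$, of order effectively bounded in terms of $B_0$ and $\eta$, such that $\lvert x(g)\rvert \leq \eta$ for all $g \notin N$.
\end{lemma}

\begin{proof}
The set $T = \{g : \lvert x(g)\rvert > \eta\}$ contains $c$, is closed under conjugation, and has $t \leq B_0/\eta^2$ elements. If $g \in T$, then $T$ contains all generators of $\langle g\rangle$. So the order $o$ of $g$ satisfies $\varphi(o) \leq t$, whence $o \leq 2t^2$.

Let $N = \langle T\rangle$, and write an element of $N$ as a shortest word in $T$. Suppose that a letter $g$ of order $o$ occurs $o$ times. The rule $hg = g(g^{-1}hg)$ moves these occurrences to the front without changing the length, and there they cancel. This is a contradiction. Hence the word has length at most $2t^3$, and $\lvert N\rvert \leq (t+1)^{2t^3}$.
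\end{proof}

\begin{proposition}\label{prop:lower}
Let $B_0 \geq 1$ and $0 < \kappa \leq 1$. There are effectively computable $D_0$ and $\kappa' > 0$, depending only on $B_0$ and $\kappa$, with the following property. If $D \geq D_0$, $B(x) \leq B_0$ and $x(g) \leq 1 - \kappa$ for all $g \neq 1$, then
\[
\Lambda(x) \geq \kappa' m\log\rho(L).
\]
\end{proposition}

\begin{proof}
In this proof the implied constants may depend on $B_0$ and $\kappa$. Write $\rho = \rho(L)$. We have $A(x) \leq \sqrt{dB_0}$ and $\lambda^2 \ll d^{1/42}$. By Lemma~\ref{lem:shift} there is a $\tau \in (0,1]$, depending only on $B_0$ and $\kappa$, such that $\eps = \tau d^{-2/3}$ satisfies
\[
\lvert\LL(1,x) - \LL(1+\eps,x)\rvert \leq \frac\kappa4d^{-1/7}m\log\rho .
\]
For this $\eps$ we have $\lambda/(d\eps) \ll 1 \ll \log\rho$. So Lemma~\ref{lem:tail} shows that for all $Y \geq 3$
\begin{equation}\label{eq:main}
\frac{\Lambda(x)}{m} \geq \frac{\cond(x)}{2m} - \log2\pi - \frac1m\sum_{\norm\p^j \leq Y}\frac{\lvert x(\p^j)\rvert}{j\norm\p^j} - O\Big(\sqrt{\frac{\log\rho}{\log Y}}\Big) - \frac\kappa4d^{-1/7}\log\rho .
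\end{equation}

\textit{Large root discriminant.} Take $Y = 3\rho$. The sum in~\eqref{eq:main} is at most $mP(Y)$. Lemma~\ref{lem:conductor} with the trivial subgroup gives $\cond(x) \geq \kappa m\log\rho$. Hence
\[
\Lambda(x)/m \geq \frac\kappa4\log\rho - \log\log(3\rho) - O(1).
\]
So there is a $\rho_0 \geq 3$, depending only on $B_0$ and $\kappa$, such that $\Lambda(x) \geq \frac\kappa8m\log\rho$ whenever $\rho \geq \rho_0$.

\textit{Bounded root discriminant.} Now assume that $\rho \leq \rho_0$. Since $D = \rho^d$, a large value of $D_0$ forces $d$ to be large. Fix $Y$ such that the $O$-term in~\eqref{eq:main} is at most $1/100$. Then fix $\eta \in (0,1)$ with
\[
\eta\big(\tfrac12\log\rho_0 + P(Y)\big) \leq \frac1{100}.
\]
Both choices depend only on $B_0$ and $\kappa$. Let $N$ be as in Lemma~\ref{lem:dicman}, and put $F = L^N$. This field is totally real, of degree $t = d/\lvert N\rvert \gg d$, and $\rho(F) \leq \rho_0$. By Lemma~\ref{lem:conductor},
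\[
\frac{\cond(x)}{2m} \geq \frac{1-\eta}{2}\log\rho(F) \geq \tfrac12\log\rho(F) - \frac\eta2\log\rho_0 .
\]
Next, we have $\lvert x\rvert \leq \one_N + \eta$, and $\LL(s,\one_N) = \frac mt\log\zeta_F(s)$ as Dirichlet series. Therefore
\[
\frac1m\sum_{\norm\p^j \leq Y}\frac{\lvert x(\p^j)\rvert}{j\norm\p^j} \leq \frac{S_F(Y)}{t} + \eta P(Y).
\]
For large $d$ we can apply Lemma~\ref{lem:odlyzko} to $F$, and~\eqref{eq:main} becomes
\[
\frac{\Lambda(x)}{m} \geq \frac18 - \frac{2}{100} - \frac14d^{-1/7}\log\rho_0 \geq \frac1{10} \geq \frac{\log\rho}{10\log\rho_0}. \qedhere
\]
\end{proof}

We can now combine the two bounds.

\begin{theorem}\label{thm:key}
Let $r \geq 1$, and let $x$ be an $r$-admissible function. Suppose that $B(x) \leq B_0$, and that $x(g) \leq 1 - \kappa$ for all $g \notin \ker x$, where $0 < \kappa \leq 1$. Then
\[
d\log\rho(L^{\ker x}) \ll \lambda^2\min\big\{rA(x), \sqrt{nB(x)}\big\}\big(r\log d + \log I_r(\Cl_L^-)\big),
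\]
with an implied constant that depends only on $B_0$ and $\kappa$.
\end{theorem}

\begin{proof}
Let $L_1 = L^{\ker x}$, which is a CM-field because $c \notin \ker x$. If $\lvert\disc(L_1)\rvert < D_0$, then the left side is at most $B_0\log D_0$, while the right side is at least $\log2$. Otherwise we apply Proposition~\ref{prop:lower} to $L_1$ and $G/\ker x$. Passing to the quotient changes neither $k$ nor $\Lambda(x)$, and it does not increase $B(x)$. So $n\Lambda(x) \geq \kappa'd\log\rho(L_1)$, and the claim follows from Proposition~\ref{prop:upper}.
\end{proof}

\section{Bounded rank}\label{sec:fixed}

To apply Theorem~\ref{thm:key} with fixed $r$, we need an admissible function that involves a prescribed character and has bounded $A(x)$.

\begin{lemma}\label{lem:al}
Let $\chi$ be an odd irreducible character with $\chi(1) > r$, and put $s = 2\cdot(2r)!$. There is an $r$-admissible function $x$ such that $\ker x \subseteq \ker\chi$, $A(x) \leq s^2$, and
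\[
x(g) \leq 1 - \frac{1}{s^2(s+1)} \qquad\text{for all } g \notin \ker x .
\]
\end{lemma}

\begin{proof}
By the theorem of Amitsur--Levitzki~\cite{Amitsur1950}, the standard polynomial
\[
\mathrm{St}(X_1,\dotsc,X_{2r}) = \sum_{\sigma \in \mathfrak S_{2r}}\operatorname{sgn}(\sigma)X_{\sigma(1)}\dotsm X_{\sigma(2r)}
\]
vanishes identically on the complex $j \times j$ matrices if and only if $j \leq r$. It is multilinear, and the image of $G$ in an irreducible representation spans the full matrix algebra. So there are $g_1,\dotsc,g_{2r} \in G$ such that
\[
\theta = (1-c)\,\mathrm{St}(g_1,\dotsc,g_{2r}) \in \Z[G]
\]
does not vanish in the representation with character $\chi$. It does vanish in each irreducible representation that is not odd or has degree at most $r$. The absolute values of its coefficients add up to at most $s$.

Let $(\cdot,\cdot)$ be the inner product on $\R[G]$ for which $G$ is an orthonormal basis, and put $w(g) = (g\theta,\theta)/(\theta,\theta)$. Let $[g]$ be the set of all $h \in G$ for which $\langle h\rangle$ is conjugate to $\langle g\rangle$. We define $x(g)$ as the mean of $w$ on $[g]$. Then $x$ is a rational class function, and
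\[
A(x) \leq \sum_g\lvert w(g)\rvert \leq s^2 .
\]

Let $\theta^*$ be the image of $\theta$ under $g \mapsto g^{-1}$. Then $(g\theta,\theta) = \frac1n\sum_\psi\psi(1)\psi(g\theta\theta^*)$, where $\psi$ runs through all irreducible characters. By Schur's lemma, the mean of $w$ on the conjugacy class of $g$ is
\[
\sum_\psi p_\psi\frac{\psi(g)}{\psi(1)}, \qquad p_\psi = \frac{\psi(1)\psi(\theta\theta^*)}{n(\theta,\theta)} \geq 0 .
\]
The $p_\psi$ add up to $w(1) = 1$, and $p_\psi > 0$ exactly when $\theta$ does not vanish in the representation with character $\psi$. To obtain $x$ we average further over the maps $g \mapsto g^a$ with $a \in (\Z/n\Z)^\times$. This averages each $\psi$ over its Galois conjugates. So $x$ is $r$-admissible and involves $\chi$, which gives $\ker x \subseteq \ker\chi$.

If $h\theta \neq \theta$, then the integer $(h\theta,\theta)$ is smaller than $(\theta,\theta) \leq s^2$, and so $w(h) \leq 1 - s^{-2}$. The stabilizer of $\theta$ acts freely on the support of $\theta$, so it has at most $s$ elements. Now let $x(g) \neq 1$. Then some element of $[g]$ lies outside the stabilizer. Hence the proportion of such elements in $[g]$ is at least $1/(s+1)$, and the last assertion follows.
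\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $x$ be as in Lemma~\ref{lem:al}. We have $B(x) \leq A(x) \leq s^2$ and $L_\chi \subseteq L^{\ker x}$. By Theorem~\ref{thm:key} there is a constant $K$, depending only on $r$, with
\[
\frac{d\log\rho(L_\chi)}{K\lambda^2} \leq r\log d + \log I_r(\Cl_L^-).
\]
We know that $\rho(L_\chi) \geq \pi/2$ and $\lambda \ll \log\log(3d)$. So $r\log d$ is at most half of the left side plus a constant depending on $r$. This proves the inequality of the theorem. If $I_r(\Cl_L^-) = 1$, then it bounds both $d$ and $\rho(L_\chi)$, and Hermite's theorem leaves finitely many fields $L_\chi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cyclic}]
Let $G$ be non-abelian, and let $v = \sum_\psi\psi(1)\psi$, the sum being taken over the odd irreducible characters of degree greater than $1$. The sum over all odd irreducible characters takes the value $n/2$ at $1$, the value $-n/2$ at $c$, and vanishes elsewhere.

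If $c \in G'$, then there is no odd linear character, and so $v$ is faithful. Suppose that $c \notin G'$. Then the odd linear characters add up to $\frac{n}{2\lvert G'\rvert}(\one_{G'} - \one_{cG'})$. Hence
\[
v(1) = \frac{n}{2\lvert G'\rvert}\big(\lvert G'\rvert - 1\big) > 0 .
\]
For $g \neq 1$ we have $v(g) = \frac{n}{2\lvert G'\rvert}$ if $g \in cG' \setminus \{c\}$, and $v(g) \leq 0$ otherwise. So $v$ is faithful unless $\lvert G'\rvert = 2$, in which case its kernel has order $2$.

In all cases $v \neq 0$. If $\Cl_L^-$ is cyclic, then Theorem~\ref{thm:fixed} with $r = 1$ bounds $d$. It also places $L_\psi$ in a fixed finite set for each constituent $\psi$ of $v$. The compositum of these fields is the fixed field of $\ker v$, which therefore lies in a fixed finite set as well.
\end{proof}

\section{Growing rank}\label{sec:uniform}

For large $r$ the bound for $A(x)$ in Lemma~\ref{lem:al} is too weak. Instead we average over all odd characters of degree greater than $r$. The gap condition of Theorem~\ref{thm:key} is then arranged by the following pigeonhole argument.

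\begin{lemma}\label{lem:gap}
Let $x_0$ be $r$-admissible with $B(x_0) \leq B_1$, and put $J = \lceil2B_1\rceil$. Then there is an $r$-admissible function $x$ with $B(x) \leq 2B_1$ such that $x(g) \leq 1 - 4^{-J-1}$ for all $g \notin \ker x$.
\end{lemma}

\begin{proof}
For $0 \leq j \leq J$ put $u_j = 4^{j-J-1}$ and $T_j = \{g : x_0(g) \geq 1 - u_j\}$. These sets are non-empty and increasing, and $\lvert T_J\rvert \leq \frac{16}{9}B_1 < J$. So $T_j = T_{j+1}$ for some $j < J$.

The function $x_0$ is real and positive definite. Hence there is a unit vector $\xi$ in a unitary representation of $G$ with $\lVert g\xi - \xi\rVert^2 = 2(1 - x_0(g))$ for all $g$. The triangle inequality gives $T_jT_j \subseteq T_{j+1} = T_j$. Thus $N = T_j$ is a normal subgroup. Define
\[
x(g) = \sum_{h \in N}x_0(gh)\Big/\sum_{h \in N}x_0(h).
\]
Averaging over $N$ keeps the irreducible characters whose kernel contains $N$ and removes all others. So $x$ is $r$-admissible and equals $1$ on $N$. The mean of $x_0$ on $N$ is at least $1 - u_j \geq 15/16$, which gives $B(x) \leq (16/15)^2B_1$. If $g \notin N$, then the coset $gN$ does not meet $T_{j+1}$. Therefore $x(g) \leq (1 - 4u_j)/(1 - u_j) \leq 1 - u_0$.
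\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $v = \sum_\psi\psi(1)\psi$, summed over the odd irreducible characters of degree greater than $r$. By hypothesis $\langle v,v\rangle = v(1) \geq \delta n/2$. So $x_0 = v/v(1)$ is $r$-admissible with $B(x_0) = n/v(1) \leq 2/\delta$. Lemma~\ref{lem:gap} and Theorem~\ref{thm:key} give
\[
d \ll \lambda^2\sqrt n\,\big(r\log d + \log I_r(\Cl_L^-)\big),
\]
with an implied constant that depends only on $\delta$. Hence $r\log d + \log I_r(\Cl_L^-) \gg \sqrt d/(\log\log d)^2$. As $r\log d \leq \sqrt d/\log d$, the claim follows for large $d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
Here $n = d$. Let $R^-$ and $R^+$ be the odd and the even part of the regular character, both of degree $n/2$. They are supported on $\{1,c\}$. So for a character $f$ with only odd constituents we have $fR^\pm = f(1)R^\mp$. Given $r$, write $R^- = u + v$, where $u$ collects the constituents of degree at most $r$.

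For the first bound take $r = \lceil b^{1/3}\rceil - 1 \geq 1$, and let $\chi$ be irreducible of degree $b > r^3$. Then $\chi$ occurs neither in $u^2$ nor in $u^3$. If $\chi$ is odd, we use the identity $(R^-)^3 - u^3 = v\big((R^-)^2 + R^-u + u^2\big)$. Since $u$ is a subcharacter of $R^-$, it gives
\[
(n/2)^2b = \langle(R^-)^3,\chi\rangle \leq 3\langle v(R^-)^2,\chi\rangle = 3v(1)(n/2)b .
\]
If $\chi$ is even, then $(R^-)^2 - u^2 = v(R^- + u)$ gives $(n/2)b \leq 2v(1)b$ in the same way. In both cases $v(1) \geq n/6$. Since $r \leq d^{1/6}$, Theorem~\ref{thm:uniform} with $\delta = 1/3$ shows that $\rk\Cl_L^- \geq r + 1 \geq b^{1/3}$ for large $d$.

For the second bound let $r$ be its right side, which we may assume to be positive. Then $u(1) \leq tr^2 \leq n/4$, and Theorem~\ref{thm:uniform} applies with $\delta = 1/2$.

Finally, suppose that $\rk\Cl_L^- \leq r$. Then $G$ is abelian, or $d$ is bounded, or $b \leq r^3$. By a theorem of Isaacs--Passman (see~\cite[Chapter~12]{Isaacs1976}), a finite group has an abelian subgroup whose index is bounded in terms of its largest character degree.
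\end{proof}

\begin{example}
The groups $\mathrm C_2 \times \mathfrak S_j$ and $\mathrm C_2 \wr \mathfrak S_j$ have $e^{O(\sqrt j)}$ conjugacy classes. So Corollary~\ref{cor:rank} gives $\rk\Cl_L^- \geq d^{1/2-o(1)}$ for normal CM-fields with these groups. The group $\SL_2(\F_q)$, with $q$ odd and large, has only five irreducible characters of degree less than $q - 1$. By Theorem~\ref{thm:uniform}, a normal CM-field with this group satisfies $\rk\Cl_L^- \geq q - 1$. For comparison, the largest character degree is $q + 1$.
\end{example}

\section{A note on the scope of the results}\label{sec:note}

We expect that the condition $\chi(1) > r$ in Theorem~\ref{thm:fixed} cannot be weakened, but we do not prove this. Already for $r = 1$ and $G = \mathrm C_2$, the question is whether infinitely many imaginary quadratic fields have cyclic class group.

The exceptional groups in Corollary~\ref{cor:cyclic} arise for a similar reason. Consider the compositum of a fixed dihedral CM-field of degree $8$ with a varying imaginary quadratic field. Its only non-linear odd character belongs to the fixed field, and we see no reason why only finitely many of these composita should have cyclic class group.

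The exponent $1/3$ in Corollary~\ref{cor:rank} is probably not optimal. Theorems~\ref{thm:fixed} and~\ref{thm:uniform} suggest that in all sufficiently large degrees the rank is at least the degree of every non-linear odd irreducible character. Our method does not reach this, because Proposition~\ref{prop:lower} requires $B(x)$ to be bounded.

All constants are effective, but we have not computed them. In particular, we do not obtain a list of fields comparable to the one in~\cite{Hofmann2020}.

\begin{thebibliography}{99}

\bibitem{Amitsur1950}
S.~A. Amitsur and J.~Levitzki, \emph{Minimal identities for algebras}, Proc. Amer. Math. Soc. \textbf{1} (1950), 449--463.

\bibitem{Amoroso2003}
F.~Amoroso and R.~Dvornicich, \emph{Lower bounds for the height and size of the ideal class group in CM-fields}, Monatsh. Math. \textbf{138} (2003), 85--94.

\bibitem{Biasse2022}
J.-F. Biasse, C.~Fieker, T.~Hofmann, and A.~Page, \emph{Norm relations and computational problems in number fields}, J. Lond. Math. Soc. (2) \textbf{105} (2022), 2373--2414.

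\bibitem{Boltje1997}
R.~Boltje, \emph{Class group relations from Burnside ring idempotents}, J. Number Theory \textbf{66} (1997), 291--305.

\bibitem{Brauer1951}
R.~Brauer, \emph{Beziehungen zwischen Klassenzahlen von Teilk\"orpern eines galoisschen K\"orpers}, Math. Nachr. \textbf{4} (1951), 158--174.

\bibitem{Cho2025}
P.~J. Cho, R.~J. Lemke~Oliver, and A.~Zaman, \emph{Effective Brauer--Siegel theorems for Artin $L$-functions}, arXiv:2510.02309.

\bibitem{Cornell1981}
G.~Cornell and M.~Rosen, \emph{Group-theoretic constraints on the structure of the class group}, J. Number Theory \textbf{13} (1981), 1--11.

\bibitem{Cureton2026}
D.~Cureton and J.~Thorner, \emph{A quasi-Riemann hypothesis for Dedekind zeta functions}, Hexagon preprint 2610.00200, 2026.

\bibitem{Hoffstein1979}
J.~Hoffstein, \emph{Some analytic bounds for zeta functions and class numbers}, Invent. Math. \textbf{55} (1979), 37--47.

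\bibitem{Hofmann2020}
T.~Hofmann and C.~Sircana, \emph{Normal CM-fields with class number one}, arXiv:2011.12089.

\bibitem{Isaacs1976}
I.~M. Isaacs, \emph{Character theory of finite groups}, Academic Press, New York, 1976.

\bibitem{Isaacs1965}
I.~M. Isaacs and D.~S. Passman, \emph{A characterization of groups in terms of the degrees of their characters}, Pacific J. Math. \textbf{15} (1965), 877--903.

\bibitem{Lee2006}
G.-N. Lee and S.-H. Kwon, \emph{CM-fields with relative class number one}, Math. Comp. \textbf{75} (2006), 997--1013.

\bibitem{Lemmermeyer2003}
F.~Lemmermeyer, \emph{Galois action on class groups}, J. Algebra \textbf{264} (2003), 553--564.

\bibitem{Liu2026a}
B.~Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem{Liu2026b}
B.~Liu, \emph{On the Extended Riemann Hypothesis for totally real and CM fields}, arXiv:2612.00545.

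\bibitem{Louboutin2003}
S.~Louboutin and R.~Okazaki, \emph{Exponents of the ideal class groups of CM number fields}, Math. Z. \textbf{243} (2003), 155--159.

\bibitem{Neukirch1999}
J.~Neukirch, \emph{Algebraic number theory}, Springer, Berlin, 1999.

\bibitem{Odlyzko1975}
A.~M. Odlyzko, \emph{Some analytic estimates of class numbers and discriminants}, Invent. Math. \textbf{29} (1975), 275--286.

\bibitem{Poitou1977}
G.~Poitou, \emph{Sur les petits discriminants}, S\'eminaire Delange--Pisot--Poitou \textbf{18} (1976/77), Exp. No.~6.

\bibitem{Reiner1975}
I.~Reiner, \emph{Maximal orders}, Academic Press, London, 1975.

\bibitem{Stark1974}
H.~M. Stark, \emph{Some effective cases of the Brauer--Siegel theorem}, Invent. Math. \textbf{23} (1974), 135--152.

\bibitem{Washington1997}
L.~C. Washington, \emph{Introduction to cyclotomic fields}, second ed., Springer, New York, 1997.

\end{thebibliography}

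\end{document}
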